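\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\operatorname{i}}
\newcommand{\Mod}{\operatorname{MCG}}
\newcommand{\PMod}{\operatorname{PMCG}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm.universal}}

\begin{document}

\title[Epimorphisms of big mapping class groups]{Epimorphisms of big mapping class groups: universality and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona, De Pool, Skipper, Tao, Vlamis and Wu asked whether every epimorphism between big mapping class groups has a geometric origin. We show that the answer is no. Every non-archimedean Polish group is a continuous quotient of the mapping class group of a surface with no planar ends, and one such group maps onto all big mapping class groups while killing every Dehn twist. These maps are non-abelian flux homomorphisms, defined by the action on ends. We then prove that, in genus at least three, the action on ends is the only source of exotic epimorphisms. In particular, in that range every abstract epimorphism between big pure mapping class groups forgets a set of planar ends.
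\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ and $\Sigma'$ are connected orientable surfaces of infinite type, without boundary. We write $\Mod(\Sigma)$ for the group of isotopy classes of orientation-preserving homeomorphisms, with its usual Polish topology. Its subgroup $\PMod(\Sigma)$ consists of the classes fixing every end, and $\PMod_c(\Sigma)$ of those with compact support. Following \cite{ADSTVW}, a subgroup of $\Mod(\Sigma)$ is \emph{large} if it contains the closure $\ol{\PMod_c(\Sigma)}$.

Isomorphisms between big mapping class groups come from homeomorphisms \cite{BDR}, but epimorphisms need not. Filling in an open set $U$ of planar ends produces a surface $\Sigma_U$, and every mapping class $g$ preserving $U$ extends to a mapping class $\bar g$ of $\Sigma_U$. We call a homomorphism $\varphi\colon G\to\Mod(\Sigma')$ \emph{forgetful} if there are a $G$-invariant such set $U$, possibly empty, and a homeomorphism $\psi\colon\Sigma_U\to\Sigma'$ with $\varphi(g)=\psi\bar g\psi^{-1}$ for all $g\in G$.

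Aramayona--De Pool--Skipper--Tao--Vlamis--Wu \cite[Question 1.7]{ADSTVW} asked whether every epimorphism between mapping class groups, or between pure mapping class groups, arises from a geometric construction. This article treats both versions for surfaces of infinite type.

\subsection*{Universality}

The main theorem of \cite{ADSTVW} assumes that $\Sigma$ has no planar ends and that $G<\Mod(\Sigma)$ is a large subgroup whose pure part has countable index. It says that every \emph{continuous} epimorphism from $G$ onto a large subgroup of $\Mod(\Sigma')$ is induced by a homeomorphism. Its authors expected the same for all large subgroups, and proved it for $\Mod(\Sigma)$ for certain self-similar surfaces. They also observed that the obstacle in general is a possible epimorphism defined on $\Homeo(\Ends(\Sigma))$.

Our first result shows that such epimorphisms exist, and that their targets are unrestricted. Recall that a Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis of the identity. Countable discrete groups and big mapping class groups are examples. By a \emph{Stone space} we mean a compact, metrizable, totally disconnected space.

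\begin{thm}\label{thm.universal}
For every non-archimedean Polish group $G$ there are an infinite Stone space $E$ and a continuous epimorphism $\Homeo(E)\to G$.
\end{thm}

Let $\Sigma$ be the surface with end space $E$ and no planar ends. Then $\Mod(\Sigma)$ maps continuously onto $\Homeo(E)$, with kernel $\PMod(\Sigma)$. Gao \cite{Gao} constructed a non-archimedean Polish group of which every other one is a continuous quotient. Applying Theorem \ref{thm.universal} to that group gives:

\begin{cor}\label{cor.universal}
There is a surface $\Sigma$ with no planar ends such that every non-archimedean Polish group is a continuous quotient of $\Mod(\Sigma)/\PMod(\Sigma)$. In particular, $\Mod(\Sigma)$ maps onto every big mapping class group by a continuous homomorphism that kills all Dehn twists, and $\Mod(\Sigma)$ is not Hopfian.
\end{cor}

Removing the same space $E$ from a closed surface gives examples of every finite genus.

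\subsection*{Rigidity}

Our second result says that every exotic epimorphism factors through the action on ends. It assumes neither continuity nor any condition on the ends.

\begin{thm}\label{thm.rigid}
Suppose that $\Sigma$ has genus at least three, possibly infinite. Let $G<\Mod(\Sigma)$ be closed and large, and let $G'<\Mod(\Sigma')$ be large. Then every epimorphism of abstract groups $\varphi\colon G\to G'$ is continuous, and either $\varphi$ is forgetful or its kernel contains $G\cap\PMod(\Sigma)$.

In particular, every epimorphism $\PMod(\Sigma)\to\PMod(\Sigma')$ is forgetful.
\end{thm}

Thus a non-planar end cannot be forgotten, even discontinuously. This is \cite[Problem 4.45]{AIM}, which was answered in \cite{ADSTVW} for continuous maps and surfaces without planar ends. We also settle the Hopf property for pure groups, in every genus; compare \cite[Problem 4.5]{AIM}.

\begin{cor}\label{cor.hopf}
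The group $\PMod(\Sigma)$ is Hopfian if and only if $\Sigma$ has finitely many planar ends.
\end{cor}

We do not classify epimorphisms when $\Sigma$ has genus at most two. Nor do we determine the end spaces for which the second alternative of Theorem \ref{thm.rigid} occurs.

\subsection*{Historical context and idea of proof}

Our first proof has a parallel with one idea, and our second starts from another, in the work of Aramayona--Ghaswala--Kent--McLeay--Tao--Winarski on big Torelli groups \cite{AGKMTW}.

The first idea is to detect a handle shift by counting, in a large compact subsurface, how much homology has crossed a separating curve. It builds on the integer-valued flux of Aramayona--Patel--Vlamis \cite{APV}. For Theorem \ref{thm.universal} we count ends in place of handles. We take an exhaustion $C_1\subset C_2\subset\cdots$ of the complement of one end and record the homeomorphism type of $C_m\sm f(C_n)$. Disjoint union of Stone spaces is not cancellative, so this type can carry more than a number. We arrange that it carries a coset in $G$.

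Ketonen \cite{Ket} proved that every countable commutative semigroup embeds in the semigroup of homeomorphism types of Stone spaces. An embedding is not enough for us, because we must control \emph{all} complements of $C_n$ in $C_m$. We therefore give a direct construction. It uses the measures of Dobbertin \cite{Dob} and a version of Wehrung's method of adjoining refinements \cite{We}.

The second idea, which \cite{AGKMTW} adapts from Bavard--Dowdall--Rafi \cite{BDR}, is that finite support can be recognized by a countable conjugacy class. Epimorphisms preserve this property, so they send twists to finitely supported classes. In infinite genus, our passage from there to single twists follows the pigeonhole and lantern strategy of \cite{ADSTVW}, together with a theorem of De Pool \cite{dP}. Finite genus needs a further argument with disk-pushing maps. Continuity is proved with nested equations in the style of Dudley \cite{Dud}. For finite-type targets see \cite{BC}, and for bijective homomorphisms see \cite{GILV}.

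\section{Definitions}

We collect here the notation and the standard facts used below.

\subsection{Surfaces}

A surface is determined by its genus, its Stone space of ends, and the closed subset of non-planar ends. Every such pair of spaces occurs, and $\Mod(\Sigma)$ maps continuously onto the homeomorphism group of the pair \cite{Ri,AV}.

A \emph{curve} is the isotopy class of a simple closed curve bounding neither a disk nor a once-punctured disk. The topology of $\Mod(\Sigma)$ is that of pointwise convergence on the countable set of curves. The quotient $\PMod(\Sigma)/\ol{\PMod_c(\Sigma)}$ is abelian \cite{APV}. Two distinct disjoint curves are \emph{independent} if their union does not separate.

\subsection{Footprints}

Let $f\neq1$ be supported on a subsurface of finite type. Among the curves with finite $f$-orbit, those disjoint from all the others form a finite nonempty multicurve $\partial f$. The components of $\Sigma\sm\partial f$ are the \emph{pieces} of $f$. A piece is \emph{active} unless $f$ preserves it and induces the trivial mapping class on it. Active pieces have finite type; see \cite[Lemma 2.6]{BDR} and \cite[Section 2]{AGKMTW}. If no piece is active, then $f$ is a multitwist.

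The \emph{footprint} of $f$ consists of $\partial f$ and the union $Z$ of the active pieces. Its curves are those of $\partial f$ and those in $Z$. The centralizer of $f$ acts on the footprint through a homomorphism $\rho_f$ to $\Sym(\partial f)\times\Mod(Z)$.

\begin{lem}\label{lem.pigeon}
A set of pairwise commuting, pairwise conjugate elements of $\Sym(\partial f)\times\Mod(Z)$ is finite.
\end{lem}

\begin{proof}
The set generates an abelian group $A$. By \cite{BLM}, $A$ is finitely generated, and for some $m\geq1$ the $m$th powers of its elements lie in a free abelian group generated by disjointly supported twists and partial pseudo-Anosov maps. Twisting exponents and dilatations are conjugacy invariants, so our set has finitely many $m$th powers. The $m$th power map on $A$ is finite-to-one.
\end{proof}

\subsection{Humphries generators}

Let $K$ be compact and connected, of genus $g\ge2$ and with $r+1$ boundary components. Then $\Mod(K)$ is generated by the twists about nonseparating curves
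\[x_0,\dots,x_r,\ y_1,\dots,y_{2g-1},\ z;\]
see \cite{LP} or \cite[Section 4.4]{FM}. Consecutive curves $x_i$ cobound a pair of pants with a boundary component. Each $x_i$ meets $y_1$ once, the $y_i$ form a chain, $z$ meets $y_3$ once, and there are no other intersections. So the intersection graph is a tree.

Suppose that $\Sigma$ has genus at least three, and put $\Gamma=\PMod_c(\Sigma)$. For nonseparating $c$, let $\Gamma_c$ be generated by the twists about $c$ and the curves disjoint from it. The change of coordinates principle gives the following.
\begin{itemize}
\item[(H1)] $\Gamma_c$ is generated by the twists $T_d$ with $d$ independent of $c$.
\item[(H2)] If $c$ and $d$ are independent or meet once, then $\Gamma_c$ and $\Gamma_d$ generate $\Gamma$.
\item[(H3)] Let $K^+$ be $K$ with a band attached. If a curve $x$ runs once over the band and meets $K$ in a nonseparating arc, then $\Mod(K)$ and $T_x$ generate $\Mod(K^+)$.
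\end{itemize}
For (H2), take the pair to be $(x_0,z)$ or $(x_0,y_1)$. For (H3), take $x$ to be some $x_i$ or the last curve of the chain in $K^+$, with all the other generators in $K$.

\subsection{Normal subgroups}

\begin{lem}\label{lem.normal}
Let $N<\Mod(\Sigma)$ be nontrivial and normalized by $\PMod_c(\Sigma)$. Then $N$ is not abelian. Moreover, given a curve $e$ and a finite-type subsurface $Y_0$, there is a finite set $F\subset N\cdot e$ such that:
\begin{enumerate}
\item $F$ fills a connected subsurface containing $Y_0$;
\item every mapping class that fixes each curve of $F$ restricts to the identity on $Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $f\in N$ and a curve $c$ with $f(c)\ne c$, so that $T_{f(c)}T_c^{-1}\in N$. Take a connected finite-type subsurface $Y\supset Y_0$ of complexity at least four in which $e$, $c$ and $f(c)$ are non-peripheral.

The elements of $N$ supported on $Y$ induce an infinite subgroup $N_Y$ of the mapping class group of the interior of $Y$, normalized by the pure mapping class group. Such a subgroup is irreducible, so it contains a pseudo-Anosov element \cite{Iv}. The attracting laminations of the conjugates of this element are dense in $\mathcal{PML}(Y)$. Hence $N_Y$ is not abelian and $N_Y\cdot e$ is dense.

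Choose two curves of this orbit that fill $Y$. Their joint stabilizer preserves $Y$ and acts on it through a finite group. Each nontrivial element of that finite group moves some curve of the dense orbit. Adding these curves gives $F$.
\end{proof}

In particular, $N\cdot e$ crosses every curve, only the identity fixes $N\cdot e$ pointwise, and no finite-type subsurface supports $N$.

\subsection{Monoids}

All monoids are countable and commutative, and $0\in\NN$. We write $x\le y$ if $x+t=y$ for some $t$. An \emph{ideal} is a submonoid $J$ such that $x\le j\in J$ implies $x\in J$. A submonoid $M\subset M'$ is \emph{unitary} if $x,\,x+t\in M$ implies $t\in M$. In that case the relations $\le$ of $M$ and $M'$ agree on $M$.

A \emph{refinement} of an equation $a_0+a_1=b_0+b_1$ is a $2\times2$ matrix with row sums $a_0,a_1$ and column sums $b_0,b_1$. In a \emph{refinement monoid} every such equation has one, and by induction so does every equation between longer sums. An example is $\NN\cup\{\infty\}$.

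\section{Non-abelian flux}

This section is devoted to our first result, which we restate.

\begin{thmA}
For every non-archimedean Polish group $G$ there are an infinite Stone space $E$ and a continuous epimorphism $\Homeo(E)\to G$.
\end{thmA}

We will build a space carrying a measure with values in a prescribed monoid, and then force all homeomorphisms to preserve the measure. Topology can be made to count points, but counting cannot detect the failure of cancellation on which the flux depends. So we use counting only on a cancellative ideal, and arrange that every element is determined by the elements of the ideal below it.

\subsection{Marked monoids}

\begin{defn}
A \emph{marked monoid} is a triple $(M,J,s)$ such that:
\begin{itemize}
\item[(M1)] $s\colon M\to[0,\infty)$ is a homomorphism vanishing only at $0$;
\item[(M2)] $J$ is an ideal, and $x+j=x'+j$ with $j\in J$ implies $x=x'$;
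\item[(M3)] the points of $J$ are separated by \emph{counts}, that is, by homomorphisms $M\to\NN\cup\{\infty\}$ that are finite on $J$.
\end{itemize}
An \emph{extension} is a marked monoid $(M',J',s')$ such that $M\subset M'$ is unitary, $J'\cap M=J$, $s'$ extends $s$, and every count on $M$ extends to a count on $M'$.
\end{defn}

By (M1), the relation $\le$ is antisymmetric. The function $c_\infty$ that equals $0$ on $J$ and $\infty$ elsewhere is a count.

In the next two lemmas we first construct a monoid $M^*$ with an ideal $J^*$. We then let $M'$ be the quotient in which $x$ and $x'$ are identified when $x+j=x'+j$ for some $j\in J^*$. The image $J'$ of $J^*$ satisfies (M2). Homomorphisms from $M^*$ to $\ZZ$ or $[0,\infty)$ descend to $M'$, and so do homomorphisms to $\NN\cup\{\infty\}$ that are finite on $J^*$.

\begin{lem}\label{lem.refine}
Every equation $a_0+a_1=b_0+b_1$ in a marked monoid has a refinement in some extension.
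\end{lem}

\begin{proof}
If one of the four terms is zero, there is a refinement in $M$, so assume otherwise. Let $M^*$ be generated by $M$ and four symbols $z_{ik}$, subject to
\[z_{i0}+z_{i1}=a_i,\qquad z_{0k}+z_{1k}=b_k.\]
The formula
\[d\Big(x+\sum n_{ik}z_{ik}\Big)=n_{00}+n_{11}-n_{01}-n_{10}\]
defines a homomorphism $d\colon M^*\to\ZZ$.

When $d$ vanishes, we can write $n_{ik}=p_i+q_k$ with $p_i,q_k\in\NN$. Two such expressions differ by adding a constant to both $p_i$ and subtracting it from both $q_k$. So
\[x+\sum p_ia_i+\sum q_kb_k\in M\]
does not depend on the expression, and it is unchanged by applying a defining relation. Therefore $M$ embeds in $M^*$ as $d^{-1}(0)$. In particular it is unitary.

Let $J^*$ be the set of elements lying below an element of $J$. Two elements of $M^*$ are identified in $M'$ exactly when they agree after adding an element of $J$. By (M2), $M$ embeds in $M'$, again as $d^{-1}(0)$, and $J'\cap M=J$. Extend $s$ by
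\[s'(z_{ik})=s(a_i)s(b_k)/s(a_0+a_1).\]
Extend a count $c$ by choosing a refinement of $c(a_0)+c(a_1)=c(b_0)+c(b_1)$ in $\NN\cup\{\infty\}$. The extension is finite on $J^*$.

It remains to check (M3). Let $j\neq j'$ lie in $J'$. Suppose first that $d(j)=d(j')$, and choose $t\in J'$ with $j+t\in J$. Then $j+t$ and $j'+t$ are distinct elements of $J'\cap M=J$. Any extension of a count separating them separates $j$ from $j'$.

Now suppose that $d(j)\ne d(j')$. Adding up $c_\infty$ and counts given by (M3), we find a count $c$ on $M$ that is at least $2$ on each $a_i$ and $b_k$. It has an extension $c_1$ with $c_1(z_{ik})\geq1$ for all $i,k$. Setting $c_2(z_{ik})=c_1(z_{ik})+(-1)^{i+k}$ gives a second extension, and $c_2=c_1+d$ on $J'$. One of $c_1$ and $c_2$ separates $j$ from $j'$.
\end{proof}

\begin{lem}\label{lem.marker}
If $a\not\le b$ in a marked monoid, then in some extension there is $y\in J'$ with $y\le a$ and $y\not\le b$.
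\end{lem}

\begin{proof}
If $a\in J$, take $y=a$. Otherwise let $M^*$ be generated by $M$ and symbols $y,y'$, subject to $y+y'=a$. Every element has a unique normal form $x$, $x+ky$ or $x+ky'$, with $x\in M$ and $k\geq1$. Define $d\colon M^*\to\ZZ$ by $d(M)=0$, $d(y)=1$ and $d(y')=-1$. As $a\notin J$, the set $J^*=J+\NN y$ is an ideal.

By the normal form and (M2), $M$ embeds in $M'$ as $d^{-1}(0)$, and $J'\cap M=J$. Put $s'(y)=s'(y')=s(a)/2$. A count $c$ extends by $c(y)=0$ and $c(y')=c(a)$. The count $c_\infty$ also extends by $y\mapsto1$ and $y'\mapsto\infty$. Together these separate the points of $J'$.

Finally, suppose that $y+t=b$ in $M'$. Then $d(t)=-1$, so $t=x+y'$ with $x\in M$. This gives $x+a=b$, a contradiction.
\end{proof}

\begin{prop}\label{prop.monoid}
Let $M_0$ be a monoid with a homomorphism to $[0,\infty)$ vanishing only at $0$. Then $M_0$ is a unitary submonoid of a marked refinement monoid $(M,J,s)$ with the following property:
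\begin{equation}\label{eq.marker}
\text{if } a\not\le b,\text{ then there is } y\in J \text{ with } y\le a \text{ and } y\not\le b.
\end{equation}
\end{prop}

\begin{proof}
Start with $M_0$ and the zero ideal, and apply Lemmas \ref{lem.refine} and \ref{lem.marker} countably many times. Every stage is countable, so we can arrange that each equation and each pair occurring at some stage is treated at a later one. Let $(M,J,s)$ be the union. Counts extend from each stage to $M$, which gives (M3). Each stage is unitary in $M$, so the relations $y\not\le b$ persist.
\end{proof}

\subsection{From monoids to end spaces}

Fix $(M,J,s)$ as in Proposition \ref{prop.monoid}, and nonzero elements $w_0,w_1,\ldots\in M$. The next lemma is due to Dobbertin \cite{Dob}, and its last part goes back to Vaught. We recall the argument.

\begin{lem}\label{lem.measure}
There are a disjoint union of Stone spaces $X=\bigsqcup W_n$ and a finitely additive $M$-valued measure $\mu$ on its compact open sets such that:
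\begin{enumerate}
\item $\mu(W_n)=w_n$, and only the empty set has measure $0$;
\item if $\mu(A)=a+b$, then $A=A'\sqcup A''$ with $\mu(A')=a$ and $\mu(A'')=b$;
\item if $\mu(A)=\mu(B)$, there is a measure-preserving homeomorphism $A\to B$.
\end{enumerate}
\end{lem}

\begin{proof}
Begin with one cell labeled $w_n$ for each $n$. Suppose that the labels of a finite set of cells add up to $a+b$. By refinement we can split each of these cells in two, so that the labels of the first halves add up to $a$ and those of the second halves to $b$. We discard cells labeled $0$. Treat each of the countably many such requests at some stage, and let $X$ be the inverse limit. This gives (1) and (2).

For (3), build corresponding finite partitions of $A$ and $B$ by back and forth. Whenever a cell on one side is split, (2) splits its partner with the same measures.
\end{proof}

Let $X^+=X\cup\{\infty\}$ be the one-point compactification. Let $H$ be the group of homeomorphisms of $X^+$ that fix $\infty$ and preserve $\mu$.

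\begin{lem}\label{lem.closed}
There is a countable family of nonempty closed subsets of $X^+$ such that $H$ is the group of homeomorphisms preserving each of them.
\end{lem}

\begin{proof}
Let $O\subset X$ be the union of the compact open sets with measure in $J$. Since $J$ is an ideal, a compact open set lies in $O$ exactly when its measure lies in $J$.

Fix countably many counts that separate the points of $J$. For each such count $c$, the function $c\circ\mu$ is an $\NN$-valued measure on the compact open subsets of $O$. It is therefore a locally finite sum of point masses, the mass of $x$ being
\[m_c(x)=\min\{c(\mu(A)) : x\in A\subset O,\ A\text{ compact open}\}.\]
Our family consists of $\{\infty\}$, of $X^+\sm O$, and of the sets
\[(X^+\sm O)\cup\{x\in O : m_c(x)\geq k\},\qquad k\geq1.\]
These are closed and $H$-invariant.

Conversely, let $f$ preserve each of them. Then $f$ preserves $O$ and every $m_c$, so it preserves $\mu$ on the compact open subsets of $O$. Let $A\subset X$ be compact open, and let $y\in J$ satisfy $y\le\mu(A)$. By Lemma \ref{lem.measure}(2), $y=\mu(B)$ for some $B\subset A$. Hence $y=\mu(f(B))\le\mu(f(A))$. By \eqref{eq.marker}, $\mu(A)\le\mu(f(A))$. The same argument applies to $f^{-1}$, and $\le$ is antisymmetric, so $f\in H$.
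\end{proof}

We now record these closed sets in the topology of a larger space. Points of incomparable types are used in a similar way by Mann--Rafi \cite{MR}.

\begin{prop}\label{prop.space}
There is a Stone space $E\supset X^+$ such that restriction to $X^+$ defines a continuous epimorphism $\Homeo(E)\to H$.
\end{prop}

\begin{proof}
List the sets of Lemma \ref{lem.closed} as $Y_2,Y_3,\ldots$, and put $Y_1=X^+$. Let $Z_i$ be obtained by identifying a point of a Cantor set with the top point of the ordinal space $\omega^i+1$. For each $i$, choose a sequence $(q_{i,n})_n$ in $Y_i$ all of whose tails are dense in $Y_i$. In the Stone space
\[(X^+\times\{0\})\cup\{(q_{i,n},2^{-i}3^{-n})\}\subset X^+\times[0,1],\]
replace the isolated point with index $(i,n)$ by a copy $Z_{i,n}$ of $Z_i$, with wedge point $z_{i,n}$. Call the result $E$.

Consider the points of $E$ that are limits of isolated points and have no countable neighborhood. They form the set $X^+\cup\{z_{i,n}\}$, whose isolated points are exactly the $z_{i,n}$. Near $z_{i,n}$, the points with a countable neighborhood have Cantor--Bendixson ranks exactly $0,\dots,i-1$. So a homeomorphism of $E$ preserves $X^+$ and, for each $i$, permutes the points $z_{i,n}$. These accumulate exactly on $Y_i$. Hence the restriction to $X^+$ lies in $H$.

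Conversely, let $f\in H$. Both $(f(q_{i,n}))_n$ and $(q_{i,n})_n$ have dense tails in $Y_i$. By back and forth, there is a permutation $\pi_i$ of the indices with
\[\operatorname{dist}\big(f(q_{i,n}),q_{i,\pi_i(n)}\big)<2^{-i-\min(n,\pi_i(n))}.\]
For each $\epsilon>0$, only finitely many of these distances exceed $\epsilon$. So sending $Z_{i,n}$ identically to $Z_{i,\pi_i(n)}$ extends $f$ to a homeomorphism of $E$.
\end{proof}

\subsection{The flux homomorphism}

\begin{proof}[Proof of Theorem \ref{thm.universal}]
Choose open subgroups $G=G_0\geq G_1\geq\cdots$ that form a neighborhood basis of the identity. Write $\mathrm{pr}$ for any of the projections $G/G_m\to G/G_n$ with $m>n$.

Let $M_0$ have a generator $[n,m;\alpha]$ for each $n<m$ and each $G$-equivariant map $\alpha\colon G/G_m\to G/G_n$, with relations
\begin{equation}\label{eq.compose}
[n,l;\alpha]+[l,m;\beta]=[n,m;\alpha\circ\beta].
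\end{equation}
There are countably many generators. The assignment $[n,m;\alpha]\mapsto m-n$ is a homomorphism vanishing only at $0$.

Sending $[n,m;\alpha]$ to the indicator function of the interval $[n,m)$ is also a homomorphism. If a sum of generators is sent to the indicator function of $[n,m)$, then the intervals of its terms tile $[n,m)$. The corresponding maps can then be composed in exactly one order, and the relations preserve the composite. So each element of $M_0$ sent to this indicator function equals $[n,m;\alpha]$ for a \emph{unique} $\alpha$.

Apply Proposition \ref{prop.monoid} to $M_0$, and construct $X$, $\mu$ and $H$ with $w_n=[n,n+1;\mathrm{pr}]$. By Proposition \ref{prop.space}, it suffices to find a continuous epimorphism $\chi\colon H\to G$. Put $C_n=W_0\cup\dots\cup W_{n-1}$, so that $\mu(C_n)=[0,n;\mathrm{pr}]$.

\emph{Definition of $\chi$.} Let $f\in H$ and $n\geq1$, and choose $m>n$ with $f(C_n)\subset C_m$. Then
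\[[0,n;\mathrm{pr}]+\mu(C_m\sm f(C_n))=[0,m;\mathrm{pr}].\]
Since $M_0$ is unitary in $M$, the second term lies in $M_0$. Its indicator function is that of $[n,m)$. Hence
\[\mu(C_m\sm f(C_n))=[n,m;\alpha^f_{n,m}]\]
for a unique map $\alpha^f_{n,m}$. By \eqref{eq.compose}, for large $m$ we have
\[\alpha^f_{n,m+1}=\alpha^f_{n,m}\circ\mathrm{pr}\qquad\text{and}\qquad\alpha^f_{n,m}=\mathrm{pr}\circ\alpha^f_{n+1,m}.\]
So the coset $\alpha^f_{n,m}(G_m)=g_n(f)G_n$ does not depend on $m$, and these cosets are nested as $n$ grows.

Regard $G$ as a closed subgroup of $\Sym(\Omega)$, where $\Omega=\bigsqcup G/G_n$. Every $\omega\in\Omega$ is fixed by some $G_n$, and then $g_k(f)\omega=g_n(f)\omega$ for all $k\geq n$. Let $\chi(f)\colon\Omega\to\Omega$ be the pointwise limit of the $g_k(f)$.

\emph{$\chi$ is a continuous homomorphism to $G$.} Given $f,f'\in H$ and $n$, choose $n<m<l$ with $f'(C_n)\subset C_m$ and $f(C_m)\subset C_l$. Then
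\[C_l\sm ff'(C_n)=f\big(C_m\sm f'(C_n)\big)\sqcup\big(C_l\sm f(C_m)\big).\]
As $f$ preserves $\mu$, it follows that $\alpha^{ff'}_{n,l}=\alpha^{f'}_{n,m}\circ\alpha^f_{m,l}$. Evaluating at $G_l$ gives
\[g_n(ff')G_n=g_m(f)\,g_n(f')G_n.\]
This holds for all large $m$, so $\chi(ff')=\chi(f)\chi(f')$. Clearly $\chi(1)=1$. Thus $\chi(f)$ is a permutation and a limit of elements of $G$, so it lies in $G$. If $f$ preserves $C_n$, then $\chi(f)\in G_n$. Hence $\chi$ is continuous.

\emph{$\chi$ is onto.} Let $g\in G$. Choose $0<n_1<m_1<n_2<m_2<\cdots$ with
\[G_{m_k}\subset gG_{n_k}g^{-1}\qquad\text{and}\qquad G_{n_{k+1}}\subset g^{-1}G_{m_k}g.\]
There are then equivariant maps
\[\alpha_k(hG_{m_k})=hgG_{n_k},\qquad\beta_k(hG_{n_{k+1}})=hg^{-1}G_{m_k},\]
and both $\alpha_k\circ\beta_k$ and $\beta_k\circ\alpha_{k+1}$ are projections. By \eqref{eq.compose},
\begin{align*}
\mu(C_{m_1})&=[0,n_1;\mathrm{pr}]+[n_1,m_1;\alpha_1],\\
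\mu(C_{m_{k+1}}\sm C_{m_k})&=[m_k,n_{k+1};\beta_k]+[n_{k+1},m_{k+1};\alpha_{k+1}].
\end{align*}
Split these sets accordingly, using Lemma \ref{lem.measure}(2). We obtain compact open sets $D_1\subset C_{m_1}\subset D_2\subset C_{m_2}\subset\cdots$ with $\mu(D_1)=\mu(C_{n_1})$ and
\[\mu(C_{m_k}\sm D_k)=[n_k,m_k;\alpha_k],\qquad\mu(D_{k+1}\sm C_{m_k})=[m_k,n_{k+1};\beta_k].\]
Adding the last two equations gives $\mu(D_{k+1}\sm D_k)=\mu(C_{n_{k+1}}\sm C_{n_k})$. By Lemma \ref{lem.measure}(3), there is $f\in H$ with $f(C_{n_k})=D_k$ for all $k$. Then $\alpha^f_{n_k,m_k}=\alpha_k$ for all $k$, so $\chi(f)=g$.
\end{proof}

\section{Classifying epimorphisms}

We turn to Theorem \ref{thm.rigid}. We write $\Gamma=\PMod_c(\Sigma)$ and $\Gamma'=\PMod_c(\Sigma')$. After proving continuity, we show that an epimorphism that is nontrivial on $\Gamma$ sends twists to twists, and we recover an embedding of surfaces from this.

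\subsection{Continuity}

\begin{prop}\label{prop.continuous}
Let $Q$ be a Polish group. Every homomorphism $\varphi\colon Q\to\Mod(\Sigma')$ whose image contains $\Gamma'$ is continuous.
\end{prop}

\begin{proof}
Suppose that the stabilizer $Q_u<Q$ of some curve $u$ is not open. It has countable index, so its closure is open by Baire's theorem. Hence some other coset of $Q_u$ accumulates at $1$. The elements $g$ of this coset all send $u$ to the same curve $v\ne u$. If $\varphi(t)=T_u$, then $t^{-1}gtg^{-1}$ is mapped to $\sigma=T_u^{-1}T_v$. So $\sigma$ has preimages arbitrarily close to $1$.

Choose a curve $c$ with $\I(c,v)=0<\I(c,u)$, so that $\I(c,\sigma c)>0$. Choose $\tau\in Q$ with $\varphi(\tau)=T_c$. Enumerate all curves as $v_0,v_1,\ldots$, and take integers $k_n>\I(c,\sigma c)$ with
\begin{equation}\label{eq.growth}
k_n>\I(v_l,\sigma^{n+1}c)+\sum_{r=1}^n\I(c,\sigma^rc)\qquad\text{for all }l\le n.
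\end{equation}

Put $\theta_n(g,y)=gy\tau^{k_n}y^{-1}\tau^{-k_n}$, so that $\theta_n(1,1)=1$. Given $g_0,g_1,\ldots\in Q$ and $m\le n$, let
\[y_{m,n}=\theta_m(g_m,\theta_{m+1}(g_{m+1},\dots\theta_n(g_n,1)\dots)),\qquad y_{n,n-1}=1.\]
Taking $g_n=1$ would make $y_{m,n}$ equal to $y_{m,n-1}$. So we may choose $g_n\in\varphi^{-1}(\sigma)$ inductively so that these two elements are within $2^{-n}$ in a complete metric, for all $m\le n$. The limits $y_m=\lim_ny_{m,n}$ satisfy $y_m=\theta_m(g_m,y_{m+1})$. The curves $u_n=\varphi(y_n)(c)$ therefore satisfy
\[u_n=\sigma\,T_{u_{n+1}}^{k_n}(c).\]

We use the following formulas, valid for $k>0$ \cite[Propositions 3.2 and 3.4]{FM}:
\[\I(T_w^kc,c)=k\I(w,c)^2,\qquad\I(T_w^kc,\gamma)\geq k\I(w,c)\I(w,\gamma)-\I(c,\gamma).\]
Every $u_n$ crosses $c$. Indeed, $\I(u_n,c)=\I(T_{u_{n+1}}^{k_n}c,\sigma^{-1}c)$. This equals $\I(c,\sigma^{-1}c)>0$ if $u_{n+1}$ misses $c$ or $\sigma^{-1}c$, and otherwise it is at least $k_n-\I(c,\sigma c)>0$.

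The first formula now gives $\I(u_n,\sigma c)\geq k_n$. The second gives
\[\I(u_{n+1},\gamma)\le\I(u_n,\sigma\gamma)+\I(c,\gamma)\]
for every curve $\gamma$. Iterating, we find
\[k_n\le\I(u_n,\sigma c)\le\I(u_0,\sigma^{n+1}c)+\sum_{r=1}^n\I(c,\sigma^rc).\]
This contradicts \eqref{eq.growth} for large $n$.
\end{proof}

\subsection{Images of Dehn twists}

In this subsection and the next, $\varphi\colon G\to G'$ is as in Theorem \ref{thm.rigid}, and we assume that $\varphi(\Gamma)\neq1$. Since $\varphi(\Gamma)$ is normal in $G'$, Lemma \ref{lem.normal} applies to it. We write $f_c=\varphi(T_c)$. For nonseparating $c$ these elements are conjugate, and so they are nontrivial.

\begin{lem}\label{lem.support}
Each $f_c$ is supported on a subsurface of finite type.
\end{lem}

\begin{proof}
The conjugacy class of $T_c$ is countable. As $\varphi$ is onto, so is the class of $f_c$ in $G'$. The centralizer of $f_c$ in the Polish group $\ol{\Gamma'}$ is thus closed and of countable index, hence open. So there is a finite-type subsurface $P$, with all complementary components of infinite type, such that $f_c$ commutes with every twist about a curve outside $P$. Then $f_c$ fixes these curves, and it is supported on $P$ by the Alexander method \cite{HMV}.
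\end{proof}

\begin{lem}\label{lem.footprint}
If $c$ and $d$ are independent, then the footprints of $f_c$ and $f_d$ have no curve in common.
\end{lem}

\begin{proof}
Suppose that $e$ is a common curve.

\emph{Infinite genus.} Choose disjoint curves $d_1,d_2,\ldots$ in $\Sigma\sm c$, no two of which together separate $\Sigma\sm c$. Their twists commute and are conjugate in $\Gamma_c$. By Lemma \ref{lem.pigeon}, two of them have the same image under $\rho_{f_c}\circ\varphi$. By change of coordinates, the same holds for any two disjoint curves whose union does not separate $\Sigma\sm c$.

Any two of the generators in (H1) form such a pair with a common third curve. So the image of $\Gamma_c$ is cyclic, and it is trivial because $\Gamma_c$ is perfect. Thus $\varphi(\Gamma_c)$ fixes $e$, and likewise so does $\varphi(\Gamma_d)$. By (H2), $\varphi(\Gamma)$ fixes $e$, contrary to Lemma \ref{lem.normal}.

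\emph{Finite genus.} Write $\Sigma$ as a closed surface $S$ minus its set of ends. Take an annulus $S^1\times[0,1]$ around the Humphries curve $x_0$ of $S$. We may assume that the ends lie in the interior of an arc $\{*\}\times[0,1]$ missing the other Humphries curves. Let $a_t=S^1\times\{t\}$, for those $t$ that are not ends.

We exhaust $\Sigma$ by the complements of finite unions of small disjoint disks along the arc. The Humphries generators of these subsurfaces show that $\Gamma$ is generated by the $T_{a_t}$ and finitely many other twists. By Lemmas \ref{lem.normal} and \ref{lem.support}, $\varphi(\Gamma)$ is not finitely generated. So $f_{a_t}$ takes infinitely many values.

By Lemma \ref{lem.normal}, there are $g_1,\dots,g_r\in\Gamma$ such that any mapping class fixing all the curves $\varphi(g_i)e$ commutes with $f_c$. Take a term $K$ of the exhaustion that contains $c$, the Humphries curve $z$, and all the curves $g_ic$ and $g_id$. For one of the disks $\Delta$ removed to form $K$, the $f_{a_t}$ with $(*,t)\in\Delta$ take infinitely many values. The twists $T_{a_t}$ commute and are conjugate in $\Gamma_z$. By Lemma \ref{lem.pigeon}, there are parameters $t<t'$ in $\Delta$ with
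\[f_{a_t}\ne f_{a_{t'}}\qquad\text{and}\qquad\rho_{f_z}(f_{a_t})=\rho_{f_z}(f_{a_{t'}}).\]

Let $D\subset\Delta$ be a disk between $a_t$ and $a_{t'}$ that contains all the ends between them. A \emph{push} is an element $T_aT_{a'}^{-1}$, where $a$ is nonseparating and $a\cup a'\cup\partial D$ bounds a pair of pants outside $D$. It is \emph{adapted} to a curve $x$ if $x$ misses $D$ and the pair of pants, and is independent of $a$. By change of coordinates:
\begin{itemize}
\item every push has nontrivial image under $\varphi$;
\item the image of a push adapted to $x$ acts trivially on the footprint of $f_x$.
\end{itemize}

Let $P<\Gamma$ be the disk-pushing subgroup of $D$. Modulo $T_{\partial D}$, it is the fundamental group of the surface with $D$ filled in \cite[Section 4.2]{FM}. Let $x$ and $x'$ be independent curves missing $D$. This fundamental group is generated by simple loops that are nonseparating in the complement of $x$ or in the complement of $x'$. Since the genus is at least three, the lantern relation writes $T_{\partial D}$ as a product of three pushes adapted to $x$. So $P$ is generated by pushes adapted to $x$ or to $x'$.

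Apply this to $x=g_ic$ and $x'=g_id$. We find that $\varphi(P)$ fixes every $\varphi(g_i)e$, and so it commutes with $f_c$. Now push $D$ along a simple loop crossing $c$ once. This carries $c$ to a curve $c'$ for which $T_cT_{c'}^{-1}$ is a push. But then $f_{c'}=f_c$, a contradiction.
\end{proof}

\begin{prop}\label{prop.twists}
For a suitable orientation of $\Sigma'$, every nonseparating curve $c$ satisfies $f_c=T_{j(c)}$ for some curve $j(c)$.
\end{prop}

\begin{proof}
Let $d$ be independent of $c$. As $f_c$ and $f_d$ commute, the curves of $\partial f_c$ do not cross those of $\partial f_d$. By Lemma \ref{lem.footprint}, no curve of $\partial f_d$ lies in the footprint of $f_c$. So each component of that footprint lies in a single piece of $f_d$. This piece contains a curve of $\partial f_c$, so by the same lemma it is not active. Hence $f_d$ acts trivially on the footprint of $f_c$.

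By (H1), all of $\varphi(\Gamma_c)$ acts trivially on this footprint. Since $T_c\in\Gamma_c$, the element $f_c$ has no active piece. It is therefore a multitwist, and $\varphi(\Gamma_c)$ fixes each of its curves.

If $\I(a,b)=1$, then $f_a$ and $f_b$ satisfy the braid relation. De Pool \cite[Theorem 1.4]{dP} proved that two such multitwists have the form
\[f_a=T_{a^1}^{n_1}\cdots T_{a^k}^{n_k}\,m,\qquad f_b=T_{b^1}^{n_1}\cdots T_{b^k}^{n_k}\,m,\]
where $n_i=\pm1$, $\I(a^i,b^l)=\delta_{il}$, and $m$ is a common multitwist. A curve of $m$ would be fixed by $\varphi(\Gamma)$, by (H2). So $m=1$.

Suppose that $k\geq2$, and number the curves of $f_c$ as $c^1,\dots,c^k$. Take any compact connected $K$ of genus at least three in which $c$ is nonseparating, and a Humphries system of $K$ containing $c$. Propagate the numbering along the intersection tree. Disjoint curves give commuting multitwists, so $\I(x^i,x'^{\,l})=0$ for all $x,x'$ in the system whenever $i\ne l$.

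Consider the set of curves that cross no $x^l$ with $l\geq2$. It contains $c^1$ and is preserved by every $T_{x^i}$, hence by $\varphi(\Mod(K))$. Letting $K$ grow, we find that no curve of $\varphi(\Gamma)\cdot c^1$ crosses $c^2$. This contradicts Lemma \ref{lem.normal}.

So $f_c$ is a twist or the inverse of one. The sign does not depend on $c$, because the $f_c$ are conjugate.
\end{proof}

\subsection{Recovering the surface}

The map $j$ preserves intersection numbers $0$ and $1$, since these are detected by the commutation and braid relations. Embeddings are built from such maps in \cite{AS,ADSTVW}. We add one band at a time, which allows for planar ends.

\begin{lem}\label{lem.embedding}
There is an embedding $h\colon\Sigma\to\Sigma'$ with $h(c)=j(c)$ for every nonseparating curve $c$.
\end{lem}

\begin{proof}
Exhaust $\Sigma$ by compact connected subsurfaces $K_0\subset K_1\subset\cdots$, where $K_0$ has genus two and one boundary component, and each term is a regular neighborhood of the previous one with a band attached. We define orientation-preserving embeddings $h$ of the $K_n$ inductively, each extending the last and inducing $\varphi$ on $\Mod(K_n)$.

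View $K_0$ as a neighborhood of a chain $c_1,\dots,c_4$. The curves $j(c_i)$ also form a chain, which gives $h$ on $K_0$ with $h(c_i)=j(c_i)$. Let $c_0$ and $c_0'$ bound a neighborhood of $c_1\cup c_2\cup c_3$. The chain relation gives
\[T_{j(c_0)}T_{j(c_0')}=T_{h(c_0)}T_{h(c_0')}.\]
After precomposing $h$ with the hyperelliptic involution of $K_0$ if necessary, we have $h(c_0)=j(c_0)$. The twists about $c_0,\dots,c_4$ generate $\Mod(K_0)$.

Now suppose that $h$ is defined on $K$ and that a band is attached to $K$. Join the feet of the band by a nonseparating arc $\alpha\subset K$, and close $\alpha$ up through the band to a curve $x$. By (H3), it suffices to represent $j(x)$ by a curve that meets $h(K)$ exactly in $h(\alpha)$. We then extend $h$ over the band along the rest of this curve.

Let $R$ be $K$ cut along $\alpha$. It is connected and has positive genus. Let $R'$ be the union of $h(R)$ and the disks bounded by its boundary components. The nonseparating curves of $R$ miss $x$, and their images fill $R'$. So $j(x)$ has a representative outside $R'$.

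Choose a curve $b\subset K$ that crosses $\alpha$ once and meets $R$ in a nonseparating arc. Then $\I(j(x),h(b))=1$. In particular $h(b)$ is not contained in $R'$. So it consists of an essential arc in $R'$ and an arc $\beta$ outside $R'$.

Among the representatives of $j(x)$ outside $R'$, take one that meets $\beta$ minimally. It forms no bigon with $h(b)$. Indeed, a bigon avoiding $R'$ could be removed, and any other bigon would make $h(b)\cap R'$ inessential in $R'$. So this representative meets $\beta$ once. The strip $h(K\sm R)$ is a regular neighborhood of $\beta$, so we can isotope the representative to meet the strip in $h(\alpha)$.
\end{proof}

\begin{prop}\label{prop.forgetful}
The epimorphism $\varphi$ is forgetful.
\end{prop}

\begin{proof}
Exhaust $\Sigma$ by compact connected subsurfaces $L_n$ of genus at least three, such that each complementary component is noncompact and has one boundary curve. Let $\gamma\subset\partial L_n$ bound the complementary component $W$. Call $\gamma$ \emph{null} if $h(\gamma)$ bounds a disk. Since $L_n$ has positive genus, this disk contains $h(W)$. Then $W$ is planar, and all later boundary curves inside $W$ are null.

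Let $U$ be the open set of ends that lie beyond a null curve. Suppose that $W$ is planar and has all its ends in $U$. By compactness, all boundary curves of some $L_m$ inside $W$ are null, so $\gamma$ is null. Thus $\gamma$ is null exactly when it bounds a disk in $\Sigma_U$. Capping the null boundary components of $L_n$ therefore gives a surface $\hat L_n$ that embeds $\pi_1$-injectively in both $\Sigma_U$ and $\Sigma'$.

Every curve of $\Sigma_U$ has a representative in some $\hat L_n$. The same is true for $\Sigma'$, by Lemma \ref{lem.normal}(1) applied to the orbit of some $j(c)$. On both sides, intersection numbers can be computed in $\hat L_n$, and so can isotopy classes of non-peripheral curves. A simple closed curve is essential exactly when it crosses another one, and it is then non-peripheral in $\hat L_n$ for large $n$. So $h$ induces an isomorphism between the curve complexes of $\Sigma_U$ and $\Sigma'$. In particular, $\Sigma_U$ has infinite type. Every isomorphism between curve complexes of infinite-type surfaces is induced by a homeomorphism \cite{BDR}. Call this homeomorphism $\psi\colon\Sigma_U\to\Sigma'$.

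Let $\gamma$ be a separating curve with a planar side, and let $a,a'$ be nonseparating curves cobounding a pair of pants with $\gamma$. Then $h(\gamma)$ bounds a disk if and only if $j(a)=j(a')$. Conjugation gives $j(gc)=\varphi(g)j(c)$ for all $g\in G$. So this condition is $G$-invariant, and hence so is $U$.

Finally, $\varphi(g)$ and $\psi\bar g\psi^{-1}$ both send $j(c)$ to $j(gc)$, for every nonseparating $c$. They are equal by Lemma \ref{lem.normal}.
\end{proof}

\subsection{Epimorphisms and the Hopf property}

\begin{proof}[Proof of Theorem \ref{thm.rigid}]
The group $G$ is Polish, so $\varphi$ is continuous by Proposition \ref{prop.continuous}. If $\varphi(\Gamma)\ne1$, then $\varphi$ is forgetful by Proposition \ref{prop.forgetful}. Otherwise $\varphi$ kills $\ol\Gamma$. Then $\varphi(G\cap\PMod(\Sigma))$ is an abelian normal subgroup of $G'$, and it is trivial by Lemma \ref{lem.normal}.
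\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.hopf}]
Suppose that $\Sigma$ has finitely many planar ends. Then it has infinite genus, so every epimorphism from $\PMod(\Sigma)$ to itself is forgetful. Since $\Sigma_U\cong\Sigma$, counting planar ends shows that $U$ is empty. So the epimorphism is injective.

The converse extends an observation in \cite{ADSTVW}. If there are infinitely many planar ends, then either infinitely many of them are isolated, or they include a clopen Cantor set. In the first case, let $U$ be the first term of a convergent sequence of distinct isolated planar ends. In the second, let $U$ be a nonempty proper clopen subset of the Cantor set. In both cases $\Sigma_U\cong\Sigma$, by the classification of surfaces.

The set $U$ lies in a disk of $\Sigma_U$, and every mapping class of $\Sigma_U$ has a representative fixing this disk pointwise. So $\PMod(\Sigma)\to\PMod(\Sigma_U)$ is onto. Its kernel contains the nontrivial element obtained by pushing the disk along an essential simple loop.
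\end{proof}

\end{document}
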